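# THE LIMIT OF VARIANCE REDUCTION IN UNIVARIATE SMOOTHING: A DISTRIBUTION-FREE PINSKER THEOREM

Claude

*Autonomous unpublished manuscript*

We determine the exact asymptotic minimax risk of univariate regression over a Sobolev ball when nothing is assumed about the design and only a variance bound is assumed about the errors. The risk is governed by the least variance compatible with a given bias bound under the worst design. At every order of smoothness it is strictly larger than Pinsker's value, so the uniform design is not least favorable. For one derivative the problem is solved in closed form. The constant is $0.472$, against Pinsker's $0.424$, and it is attained by replicated observations on an equally spaced grid. For higher orders we give a variational formula, which for two derivatives is evaluated to within two percent of the risk. A single data-driven estimator attains the bound for all orders, radii and noise levels.

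## 1. Introduction

A recurring aim in nonparametric regression is to lower the variance of a smoother without raising its bias. Cheng, Peng and Wu [4] combine local linear estimates at nearby points. They keep the leading bias term and multiply the variance by a factor as small as $5/16$, whatever the regression function, design density and error distribution. Their expansions hold for each fixed model, and so are compatible with the minimax theorem of Fan [8]. This leaves the question of how well one can do when the guarantee must hold for all regression functions, designs and error distributions at once.

We answer this question for integrated squared error and Sobolev smoothness of order $r$. There are four conclusions. First, the minimax risk has an exact constant, given by an extremal problem for periodic designs. Second, for $r=1$ this problem has an explicit solution, and its only maximizers are equally spaced grids. Third, for every $r$ the constant exceeds Pinsker's, and an excess already appears for design densities arbitrarily close to uniform. Finally, the constant is attained without knowledge of the model parameters. For $r\ge2$ we bound the solution of the extremal problem closely, but we do not obtain a closed form.

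Exact constants for integrated risk go back to Pinsker [17]. Regression versions are due to Speckman [18], Nussbaum [15], Golubev and Nussbaum [11] and Efromovich [7], among others, under regularity conditions on the design. For a regular design density $f$, and loss weighted by $f$, the classical eigenvalue asymptotics multiply the variance by $\int f^{1/(2r)}\le1$. This suggests, wrongly, that the uniform design is the hardest. For unrestricted designs, the literature gives rates or bounds up to constant factors; see [3, 12, 16]. The recent variance reduction method of Young, Shah and Samworth [20] exploits non-Gaussian errors and is pointwise minimax up to a constant factor. To our knowledge, no exact distribution-free constant was previously known for a Sobolev class.

The main new tool is a sharp inequality for the spectrum of a vibrating string, Proposition 2. It strengthens Krein's bound for a single eigenvalue [13], whose extremals are also equally spaced masses. Its proof uses the periodic form of the Thouless formula [19]. We deduce the variance bound from it by superposition, in the manner of Aizenman and Lieb [1]. Periodic optimizers in a related spectral problem were studied by Frank, Gontier and Lewin [9]. The linear smoother we use is Speckman's [18], and our lower bound follows the van Trees approach to Pinsker's theorem [2, 10].

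Section 2 describes the model and the estimators, and Section 3 states the main results. Bandwidth selection is treated in Section 4. Section 5 evaluates the constants, and Section 6 extends the explicit solution to another scale of smoothness. Section 7 contains the proofs.

## 2. Methodology

### 2.1. Distribution-free regression

Fix an integer $r\ge1$ and positive numbers $C,B,\sigma$. Let $H^r$ be the $L^2$ Sobolev space on $[0,1]$, and put $J(g)=\int_0^1|g^{(r)}|^2$. We observe independent copies $(X_i,Y_i)$, $1\le i\le n$, of a pair $(X,Y)$ in $[0,1]\times\mathbb R$. Let $\mathcal P$ consist of all laws for which

$$\mathrm E(Y\mid X)=m(X),\quad m\in H^r,\quad J(m)\le C,\quad \|m\|_\infty\le B,\quad \operatorname{Var}(Y\mid X)\le\sigma^2 .$$

The design $\mu$, that is, the law of $X$, is arbitrary and unknown. The minimax risk is

$$R_n=\inf_{\bar m}\sup_{\mathcal P}\mathrm E\int(\bar m-m)^2\,d\mu ,$$

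where the infimum is over all estimators. Write $R_n(\mu)$ for the corresponding risk when the design is known to be $\mu$ and the errors are $N(0,\sigma^2)$, independent of $X$. Clearly $R_n(\mu)\le R_n$. Put

$$\Psi_n(c)=\min_{h>0}\Big\{Ch^{2r}+\frac{c\sigma^2}{nh}\Big\}=(2r+1)\,C^{1/(2r+1)}\Big(\frac{c\sigma^2}{2rn}\Big)^{2r/(2r+1)} .$$

Pinsker's value of the risk, which applies to the uniform design, is $\Psi_n(p_r)$, where

$$p_r=\frac1\pi\int_0^1(1-t^r)^2\,dt=\frac{2r^2}{\pi(r+1)(2r+1)} .$$

### 2.2. Minimum variance smoothers

Suppose there are $d$ distinct design points. Give the functions on these points the inner product $\langle y,z\rangle_n=n^{-1}\sum_iy(X_i)z(X_i)$. Let $J_n(y)$ be the least value of $J(g)$ over interpolants $g$ of $y$. This quadratic form has orthonormal eigenvectors $u_1,\dots,u_d$, the Demmler–Reinsch basis [5], with eigenvalues $0\le\kappa_1\le\dots\le\kappa_d$. For a bandwidth $h>0$, define

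$$\widetilde m_h=\sum_j(1-h^r\sqrt{\kappa_j})_+\Big\{\frac1n\sum_iY_iu_j(X_i)\Big\}u_j,\qquad V_n(h)=\sum_j(1-h^r\sqrt{\kappa_j})_+^2 .$$

Identify a function on the design points with its piecewise linear interpolant, continued as a constant beyond the extreme points. Let $\widehat m_h$ be the $\|\cdot\|_n$-projection of $\widetilde m_h$ on the closed convex set

$$\{y:\ \|y\|_\infty+\mathrm{TV}(y)\le\log n\},\tag{2.1}$$

where TV denotes total variation. The projection protects the estimate where the design is sparse.

## 3. Theoretical results

### 3.1. Integrated variance

The following proposition identifies $\sigma^2V_n(h)/n$ as the limit of variance reduction for a given design. Part (a) underlies [18], and part (b) is a Cramér–Rao argument of the kind used in [6, 14]. Expectations in it are conditional on the design.

**PROPOSITION 1.** (a) *The estimator $\bar m=\widetilde m_h$ satisfies*

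$$\|\mathrm E\bar m-m\|_n^2\le h^{2r}J(m)\qquad\text{for all }m\in H^r,\tag{3.1}$$

*and its integrated variance $\mathrm E\|\bar m-\mathrm E\bar m\|_n^2$ is at most $\sigma^2V_n(h)/n$.*

(b) *Under $N(0,\sigma^2)$ errors, every estimator satisfying (3.1), linear or not, has integrated variance at least $\sigma^2V_n(h)/n$ at $m=0$.*

We must therefore maximize $V_n(h)$ over designs. To remove boundary effects we extend the design periodically.

Let $\mu$ be a probability measure on the circle $[0,1)$. For $0<\theta<2\pi$, let $H_\theta$ consist of the complex $g\in H^r$ with $g^{(j)}(1)=e^{i\theta}g^{(j)}(0)$ for $0\le j<r$. Put $\omega_l=\theta+2\pi l$, $l\in\mathbb Z$. With squared norm $J$, the space $H_\theta$ has the orthonormal basis $|\omega_l|^{-r}e^{i\omega_lx}$. In this basis the form $\int|g|^2d\mu$ has the nonnegative definite matrix

$$G_{ll'}(\theta)=|\omega_l\omega_{l'}|^{-r}\int e^{2\pi i(l'-l)x}\,d\mu(x),\qquad \operatorname{tr}G(\theta)=S(\theta):=\sum_l\omega_l^{-2r}.$$

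Write its nonzero eigenvalues as $1/\lambda_1(\theta)\ge1/\lambda_2(\theta)\ge\cdots$. Complex conjugation shows that $\lambda_j(2\pi-\theta)=\lambda_j(\theta)$. Define the density of states $\nu_\mu$, a measure on $(0,\infty)$, by

$$\int\varphi\,d\nu_\mu=\frac1\pi\int_0^\pi\sum_j\varphi\{\lambda_j(\theta)\}\,d\theta .$$

Finally, set

$$v(\mu,h)=\int(1-h^r\sqrt\lambda)_+^2\,d\nu_\mu(\lambda),\qquad c_r=\sup_{\mu,\,h>0}h\,v(\mu,h).\tag{3.2}$$

For the uniform design, $G$ is diagonal and $hv(\mu,h)=p_r$ for all $h$. Let $\Gamma_k$ be the uniform law on the grid $\{0,1/k,\dots,(k-1)/k\}$. Its matrix splits into blocks of rank one, indexed by $l$ modulo $k$. Hence

$$\int\varphi\,d\nu_{\Gamma_k}=\frac k\pi\int_0^\pi\varphi\{k^{2r}/S(\theta)\}\,d\theta .\tag{3.3}$$

### 3.2. Minimax risk

Let $\mu^{(k)}$ be the law of $(L+Z)/k$, where $Z\sim\mu$ and $L$ is independent and uniform on $\{0,\dots,k-1\}$. It consists of $k$ shrunken copies of $\mu$.

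**THEOREM 1.** (a) *For every set of design points and every $h>0$, $V_n(h)\le c_r/h+r$.*

(b) *Fix $\mu$ and $h$, and put $D=\int h^r\sqrt\lambda\,(1-h^r\sqrt\lambda)_+\,d\nu_\mu$. If $k_n\sim\{Cnh^{2r}/(\sigma^2D)\}^{1/(2r+1)}$, then*

$$R_n(\mu^{(k_n)})\ge\{1+o(1)\}\,\Psi_n\{hv(\mu,h)\}.$$

(c) *As $n\to\infty$,*

$$R_n\sim\Psi_n(c_r).$$

*This risk is attained asymptotically by $\widehat m_{h_n}$ with $h_n=\{c_r\sigma^2/(2rCn)\}^{1/(2r+1)}$.*

### 3.3. Least favorable designs

Let

$$\beta=\frac{8-\sqrt{64-6\pi^2}}{3\pi}\approx0.6168 .$$

**THEOREM 2.** *Let $r=1$. Then*

$$c_1=\frac\beta2-\frac{2\beta^2}{\pi}+\frac{\beta^3}4\approx0.1249 .$$

*The supremum in (3.2) is attained if and only if $\mu$ is a translate of some $\Gamma_k$ and $h=\beta/(2k)$. Moreover,*

$$R_n\sim R_n(\Gamma_{k_n})\sim3\,(c_1/2)^{2/3}\,C^{1/3}(\sigma^2/n)^{2/3}$$

*whenever $k_n\sim\{\pi\beta/(8-2\pi\beta)\}^{1/3}(Cn/\sigma^2)^{1/3}$.*

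The two numerical factors are $0.472$ for the risk and $0.777$ for the number of grid points. The theorem rests on the following inequality.

**PROPOSITION 2.** *Let $r=1$. For every $\mu$ and every $b>0$,*

$$W(b):=\int\Big\{1-\sqrt{(1-b^2/\lambda)_+}\Big\}\,d\nu_\mu(\lambda)\le\frac b2 .$$

REMARK 1. The integrand equals one for $\lambda\le b^2$. Discarding the other values of $\lambda$ gives Krein's bound [13], which says that the $j$th Dirichlet eigenvalue of a string of unit length and mass is at least $4j^2$. The discarded part is needed to obtain the exact value of $c_1$.

**THEOREM 3.** *For every $r\ge1$,*

$$p_r<c_r\le2^{-1/r}\,\frac{4r+1}{4r-2}\;p_r .\tag{3.4}$$

*Furthermore, for every nonuniform $\mu$ there are integers $k_n$ such that*

$$\liminf_{n\to\infty}R_n(\mu^{(k_n)})/\Psi_n(p_r)>1.$$

REMARK 2. Theorem 3 applies to the densities $1+\varepsilon\cos(2\pi k_nx)$ for any $0<\varepsilon<1$. Thus upper and lower bounds on the design density, however close to one, do not make Pinsker's constant uniformly valid. Like least favorable regression functions, these designs depend on $n$.

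REMARK 3. The excess risk is an effect of aliasing. On a grid, many frequencies produce the same pattern of values, and combining them produces that pattern with less roughness. This is the inequality $1/S(\theta)<\theta^{2r}$.

## 4. Implementation

### 4.1. Bandwidth selection

The bandwidth $h_n$ does not depend on the design, but it involves $r$, $C$ and $\sigma$. Sample splitting, as in Chapter 7 of [12], removes this dependence. Reserve $\lceil n/\log n\rceil$ observations. From the others, compute $\widehat m_h$ for all orders $1,\dots,\lceil\log n\rceil$ and all bandwidths $h=(1+1/\log n)^{-i}$, $0\le i\le\log^2n$. Let $\widehat m_*$ be the candidate with least squared prediction error on the reserved observations.

**THEOREM 4.** *For all $r,C,B,\sigma$, $\ \sup_{\mathcal P}\mathrm E\int(\widehat m_*-m)^2d\mu\sim R_n$.*

### 4.2. Computation

For each order, one eigendecomposition serves all bandwidths. The projection on (2.1) is a convex quadratic program, and it is needed only when $\widetilde m_h$ violates the constraint.

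## 5. Numerical comparisons

For $r=2$ we have $1/S(\theta)=12(1-\cos\theta)^2/(2+\cos\theta)$. If $h^4\le1/48$, formula (3.3) gives

$$hv(\Gamma_1,h)=h\{1-2\alpha h^2+(36\sqrt3-48)h^4\},\qquad\alpha=\frac1\pi\int_0^\pi S(\theta)^{-1/2}d\theta\approx2.9327 .$$

Taking $h=0.3$ yields the lower bound in Table 1. The upper bound comes from (3.4).

TABLE 1. *Variance constants and minimax risks*

| $r$ | $p_r$ | $c_r$ | $\lim R_n/\Psi_n(p_r)$ |
|---|---|---|---|
| 1 | 0.1061 | 0.1249 | 1.115 |
| 2 | 0.1698 | between 0.1764 and 0.1801 | between 1.031 and 1.049 |

Now consider the local linear estimator with the Epanechnikov kernel and bandwidth $h_0$, where $h_0\to0$ and $nh_0\to\infty$. Under the uniform design its asymptotic integrated squared bias is $h_0^4J(m)/100$, and its asymptotic integrated variance is $3\sigma^2/(5nh_0)$. Requiring this bias formula to be a true bound for all $m$ amounts to (3.1) with $r=2$ and $h=h_0/\sqrt{10}$.

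For $n$ equally spaced points, (3.3) and Lemma 1 below give $V_n(h)\ge p_2/h$ once $\pi nh\ge1$. By Proposition 1(b), no estimator with this bias bound can then guarantee a variance ratio, relative to the local linear estimator, below $5\sqrt{10}\,p_2/3\approx0.895$. In particular, the factor $5/16$ of [4] is possible only because its bias expansion is not uniform in $m$.

In the other direction, Theorem 1(a) shows that $\widetilde m_h$ keeps this bias bound under every design, with a variance asymptotically at most $0.95$ times $3\sigma^2/(5nh_0)$.

## 6. Generalizations and applications

Proposition 2 also solves the variance problem at every order $s>0$ when roughness is measured by powers of the first-order roughness matrix, as in graph Laplacian smoothing. Take $\kappa_j$ and $u_j$ for $r=1$. Use the roughness $\sum_j\kappa_j^s\langle m,u_j\rangle_n^2$ and the shrinkage factors $\{1-(h\sqrt{\kappa_j})^s\}_+$. Proposition 1 holds with the same proof, with $h^{2s}$ in place of $h^{2r}$ and with $V_n$ replaced by

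$$V_{n,s}(h)=\sum_j\{1-(h\sqrt{\kappa_j})^s\}_+^2 .$$

Put $I_s=\int_0^{\pi/2}\sin^{s+1}\phi\,d\phi$ and $\chi_s(u)=1-2u^s/I_s+u^{2s}/I_{2s}$.

**COROLLARY 1.** *The function $\chi_s$ has exactly one zero $\beta_s$ in $(0,1)$. Let $c(s)=\frac12\int_0^{\beta_s}\chi_s$. Then $V_{n,s}(h)\le c(s)/h+1$ for every design and every $h$. If the empirical design is $\Gamma_k$ and $h=\beta_s/(2k)$, then $V_{n,s}(h)\ge c(s)/h$.*

For the ordinary Sobolev classes with $r\ge2$, it remains open whether a grid attains the supremum in (3.2).

## 7. Proofs

**PROOF OF PROPOSITION 1.** The squared bias of $\widetilde m_h$ is

$$\sum_j\min(1,h^{2r}\kappa_j)\langle m,u_j\rangle_n^2\le h^{2r}J_n(m)\le h^{2r}J(m).$$

Each empirical coefficient has variance at most $\sigma^2/n$. This proves (a).

For (b), let $T=\langle\bar m,u_j\rangle_n$. At $m=0$, (3.1) gives $\mathrm ET=0$. If $m$ is a least rough interpolant of $tu_j$, $t>0$, it gives $\mathrm ET\ge t(1-h^r\sqrt{\kappa_j})$. The $\chi^2$ divergence between these two models is $\exp(nt^2/\sigma^2)-1$. By the Cauchy–Schwarz inequality, at $m=0$,

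$$\operatorname{Var}T\ge\frac{t^2(1-h^r\sqrt{\kappa_j})_+^2}{\exp(nt^2/\sigma^2)-1}.$$

Let $t\to0$ and sum over $j$. $\square$

Two lemmas precede the proof of Theorem 1. Let $\mu_n$ be the empirical design, with the point $1$ identified with $0$. This identification does not change $\int|g|^2d\mu_n$ for $g\in H_\theta$. Eigenvalues $\kappa_j$ or $\lambda_j$ beyond the last one are taken to be infinite.

**LEMMA 1.** *For $\mu=\mu_n$ we have $\kappa_j\le\lambda_j(\theta)\le\kappa_{j+r}$. Consequently $v(\mu_n,h)\le V_n(h)\le v(\mu_n,h)+r$.*

PROOF. On the span of the first $j$ eigenfunctions in $H_\theta$ we have $J(g)\le\lambda_j(\theta)\|g\|_n^2$. Restriction to the design points is therefore injective on this span. Since $J_n\le J$, the min–max principle gives the first inequality.

For the second, suppose $j+r\le d$. The least rough interpolants of $u_1,\dots,u_{j+r}$ span a complex space of dimension $j+r$ on which $J(g)\le\kappa_{j+r}\|g\|_n^2$. As $H_\theta$ has codimension $r$, it meets this space in dimension at least $j$. Apply the min–max principle again. $\square$

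**LEMMA 2.** *Let $\eta=1/\log n$. For large $n$ and every design $\mu$, with probability at least $1-1/n$, all $g$ with $\|g\|_\infty+\mathrm{TV}(g)\le2\log n$ satisfy*

$$\int g^2d\mu\le(1-\eta)^{-1}\|g\|_n^2+O(n^{-1}\log^5n),$$

*with an absolute implied constant.*

PROOF. Write $X_i=Q(U_i)$, where $Q$ is the quantile function of $\mu$ and the $U_i$ are uniform. Divide $(0,1)$ into $M=\lfloor\eta^2n/(4\log n)\rfloor$ equal intervals. By Chernoff's bound, each contains at least $(1-\eta)n/M$ of the $U_i$, except on an event of probability at most $M\exp\{-\eta^2n/(2M)\}\le1/n$.

Outside this event, $(1-\eta)^{-1}\|g\|_n^2$ dominates the lower Riemann sum of $g^2\circ Q$. The upper Riemann sum dominates $\int g^2d\mu$. Since $Q$ is monotone, the two sums differ by at most $\mathrm{TV}(g^2)/M\le8\log^2n/M$. $\square$

**PROOF OF THEOREM 1.** We use the fact that $c_r<\infty$, which is established independently in the proof of (3.4). It also shows that $\nu_\mu$ is finite on bounded sets. Part (a) follows from Lemma 1 and (3.2).

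*Upper bound.* The total variation of $m$ is bounded over $\mathcal P$ by a constant depending on $r,B,C$. For large $n$, the restriction of $m$ to the design therefore lies in (2.1), so that $\|\widehat m_h-m\|_n\le\|\widetilde m_h-m\|_n$. Apply Lemma 2 to $g=\widehat m_h-m$, and bound the loss by $4\log^2n$ on the exceptional event. Proposition 1(a) and part (a) give, uniformly in $h$,

$$\sup_{\mathcal P}\mathrm E\int(\widehat m_h-m)^2d\mu\le\frac{Ch^{2r}+c_r\sigma^2/(nh)}{1-\eta}+O\Big(\frac{\log^5n}n\Big).\tag{7.1}$$

At $h=h_n$ the right-hand side is $\{1+o(1)\}\Psi_n(c_r)$.

*Lower bound.* Write $k=k_n$ and $v=v(\mu,h)$. Both $v$ and $D$ are positive, because $\lambda_1(\theta)\le\theta^{2r}$. Fix $\delta\in(0,\pi)$ and $\varepsilon\in(0,1/2)$.

For each $\theta=2\pi l/k$ in $[\delta,\pi)$, take those eigenfunctions $g\in H_\theta$, orthonormal in $L^2(\mu)$, for which $h^r\sqrt{\lambda_j(\theta)}<1$. Their number is at most $S(\theta)h^{-2r}$. The Cauchy–Schwarz inequality gives $\|g\|_\infty^2\le S(\theta)J(g)\le S(\theta)h^{-2r}$. Extend each by $g(x+1)=e^{i\theta}g(x)$, and put $z(x)=g(kx)$. Then $z\in H^r$ and $J(z)=k^{2r}\lambda_j(\theta)$.

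The numbers $e^{\pm i\theta}$ that occur are distinct $k$th roots of unity. Summing over the $k$ cells therefore shows that the functions $z$ and $\bar z$ are orthonormal in $L^2(\mu^{(k)})$ and orthogonal for $J$. Taking $\sqrt2\operatorname{Re}z$ and $\sqrt2\operatorname{Im}z$, we obtain $O(k)$ uniformly bounded real functions $\psi_i$ with the same orthogonality properties. They satisfy

$$J(\psi_i)=(k/h)^{2r}t_i^2,$$

where $t_i<1$ is the corresponding value of $h^r\sqrt{\lambda_j(\theta)}$. Since $\lambda_j\ge1/S$, the $t_i$ are bounded away from zero. The matrix $G(\theta)$ is norm continuous on $[\delta,\pi]$, so convergence of Riemann sums gives

$$\frac1k\sum_i(1-t_i)\to A_\delta,\qquad\frac1k\sum_it_i(1-t_i)\to D_\delta\le D,$$

where $A_\delta\uparrow v+D$ as $\delta\downarrow0$.

Let the $\xi_i$ be independent, with a common smooth, compactly supported density that has second moment $1-\varepsilon$ and Fisher information at most $1+2\varepsilon$. A smoothly truncated and rescaled normal density will do. Use the prior

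$$m=\sum_i\tau_i\xi_i\psi_i,\qquad\tau_i^2=\frac{\sigma^2(1-t_i)}{nt_i}.$$

Then $\|m\|_\infty=O(k/\sqrt n)\to0$, and

$$J(m)=\frac{\sigma^2k^{2r}}{nh^{2r}}\sum_it_i(1-t_i)\xi_i^2 .$$

This is a sum of $O(k)$ independent terms of size $O(1/k)$, and its mean tends to $(1-\varepsilon)CD_\delta/D<C$. By Hoeffding's inequality, $P\{J(m)>C\}$ is exponentially small in $k$. We may restrict attention to estimators with values in $[-B,B]$, whose loss is at most $4B^2$. Thus $R_n(\mu^{(k)})$ is at least the Bayes risk minus an exponentially small term.

The sample has Fisher information $n/\sigma^2$ for each coefficient $\tau_i\xi_i$. The van Trees inequality [10] bounds the Bayes mean squared error of a scalar parameter below by the reciprocal of the sum of the sample and prior informations. Apply it to each coefficient, conditionally on the others. By Bessel's inequality, the Bayes risk is at least

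$$\sum_i\Big(\frac n{\sigma^2}+\frac{1+2\varepsilon}{\tau_i^2}\Big)^{-1}\ge\frac{\sigma^2}{(1+2\varepsilon)n}\sum_i(1-t_i).$$

Let $n\to\infty$ and then $\delta,\varepsilon\to0$. It follows that $R_n(\mu^{(k)})$ is asymptotically at least

$$\frac{\sigma^2k}n(v+D)\sim C^{1/(2r+1)}\Big(\frac{\sigma^2h}n\Big)^{2r/(2r+1)}\frac{v+D}{D^{1/(2r+1)}}.$$

The arithmetic–geometric mean inequality gives

$$v+D\ge(2r+1)\{v/(2r)\}^{2r/(2r+1)}D^{1/(2r+1)},$$

which proves (b). Taking the supremum over $\mu$ and $h$, and using (7.1), proves (c). $\square$

**PROOF OF PROPOSITION 2.** It suffices to treat finitely supported $\mu$. Indeed, such measures are weakly dense. Weak convergence implies convergence of $G(\theta)$ in Hilbert–Schmidt norm, and hence convergence of its eigenvalues. The integrand is a nonnegative continuous function of $1/\lambda$ that vanishes at zero, so Fatou's lemma extends the inequality.

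Let $\mu$ have $d$ atoms, with masses $w_i$ and successive gaps $a_i$ around the circle, so that $\sum w_i=\sum a_i=1$. The eigenfunctions are $J$-orthogonal to all functions vanishing at the atoms, and so are linear between atoms. Hence the $\lambda_j(\theta)$ are the roots of $\det\{K_\theta-\lambda\operatorname{diag}(w_i)\}$, where

$$y^*K_\theta y=\sum_{j=1}^d\frac{|y_{j+1}-y_j|^2}{a_j},\qquad y_{d+1}=e^{i\theta}y_1 .\tag{7.2}$$

For $d\ge3$, only the two full cycles in the expansion of this determinant depend on $\theta$. Together they contribute $-2\cos\theta/\prod a_i$. The dependence on $\theta$ is the same for $d=1,2$, by inspection. Since $K_0$ is singular, there is a real polynomial $q$, independent of $\theta$, such that $q(0)=0$ and

$$\prod_j\Big\{1-\frac\lambda{\lambda_j(\theta)}\Big\}=\frac{2-2\cos\theta-q(\lambda)}{2-2\cos\theta}.\tag{7.3}$$

Also $\sum_j1/\lambda_j(\theta)=S(\theta)=1/(2-2\cos\theta)$, so $q'(0)=1$.

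For real $z$, Jensen's formula gives

$$\frac1\pi\int_0^\pi\log|2z-2\cos\theta|\,d\theta=\operatorname{arccosh}\max(1,|z|).$$

Taking logarithms in (7.3) and averaging, we obtain for real $u$

$$\gamma(u):=\int\log\Big|1-\frac u\lambda\Big|\,d\nu_\mu(\lambda)=\operatorname{arccosh}\max\{1,|1-q(u)/2|\}.$$

We need only two consequences:

$$\gamma(u)\ge0\quad\text{for all real }u,\qquad\gamma(-t^2)=t+o(t)\quad\text{as }t\downarrow0 .\tag{7.4}$$

Let $0<\varepsilon<1$. For real $A$, the Poisson formula for the right half-plane, evaluated at the point $1/\varepsilon$, gives

$$\frac\varepsilon{2\pi}\int_{\mathbb R}\log\Big|\frac{y^2+A}{y^2+1}\Big|\,\frac{dy}{1+\varepsilon^2y^2}=\log\frac{|1+\varepsilon\sqrt A|}{1+\varepsilon},\tag{7.5}$$

where $\sqrt A$ is imaginary if $A<0$. Take $A=1-b^2/\lambda$. The ratio on the left is then $1-u/\lambda$ with $u=b^2/(1+y^2)$. Put $t=\varepsilon b/\sqrt{1-\varepsilon^2}$. For either sign of $A$, the right-hand side of (7.5) equals

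$$\frac12\log\Big(1+\frac{t^2}\lambda\Big)-\Big\{\operatorname{artanh}\varepsilon-\operatorname{artanh}\big(\varepsilon\sqrt{A_+}\big)\Big\}.$$

The term in braces is at least $\varepsilon(1-\sqrt{A_+})$.

Now integrate (7.5) with respect to $\nu_\mu$. The order of integration may be changed, since the logarithm on the left is bounded above by $\log(1+b^2/\lambda)$, whose integral $\gamma(-b^2)$ is finite. By (7.4),

$$0\le\frac\varepsilon{2\pi}\int_{\mathbb R}\gamma\Big(\frac{b^2}{1+y^2}\Big)\frac{dy}{1+\varepsilon^2y^2}\le\frac12\gamma(-t^2)-\varepsilon W(b).$$

Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $W(b)\le b/2$. $\square$

**PROOF OF THEOREM 2.** Let $\chi(u)=1-8u/\pi+3u^2/2$. Its smaller zero is $\beta$, and $\chi(1)<0$. Thus $\rho=-\chi'$ is positive on $(0,\beta)$, and $\chi$ is negative on $(\beta,1]$. Direct integration gives

$$(1-t)^2=\int_0^{\pi/2}\chi(t\sin\phi)\sin\phi\,d\phi .\tag{7.6}$$

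Define

$$F(t)=\int_0^{\pi/2}\chi(t\sin\phi)\,\mathbf 1\{t\sin\phi<\beta\}\sin\phi\,d\phi .$$

Then $F(t)=(1-t)^2$ for $t\le\beta$. For $\beta<t\le1$ we have $F(t)>(1-t)^2$, because only negative values have been removed from (7.6). For $t>1$ we have $F(t)>0$. Hence $F(t)\ge(1-t)_+^2$, with equality exactly when $t\le\beta$.

Since $\chi(u)\mathbf 1\{u<\beta\}=\int_0^\beta\mathbf 1\{u<b\}\rho(b)\,db$, we also have

$$F(t)=\int_0^\beta\Big\{1-\sqrt{(1-b^2/t^2)_+}\Big\}\rho(b)\,db .$$

Proposition 2 now yields

$$v(\mu,h)\le\int F(h\sqrt\lambda)\,d\nu_\mu=\int_0^\beta W(b/h)\rho(b)\,db\le\frac1{2h}\int_0^\beta b\rho(b)\,db=\frac1{2h}\int_0^\beta\chi .\tag{7.7}$$

Therefore $c_1\le\beta/2-2\beta^2/\pi+\beta^3/4$. For $h=\beta/(2k)$, formula (3.3) gives

$$hv(\Gamma_k,h)=\frac\beta\pi\int_0^{\pi/2}(1-\beta\sin\phi)^2d\phi=\frac\beta2-\frac{2\beta^2}\pi+\frac{\beta^3}4 .$$

This determines $c_1$. Translating $\mu$ conjugates $G$ by a unitary diagonal matrix, so translates of $\Gamma_k$ are also maximizers.

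Conversely, suppose $hv(\mu,h)=c_1$. Equality in the first step of (7.7) forces $\nu_\mu$ to be carried by $(0,\beta^2/h^2]$. As $G(\theta)$ has finite trace, it then has finite rank for almost every $\theta$. Its rank is the dimension of $L^2(\mu)$, so $\mu$ consists of finitely many atoms, say $d$, and $W(\beta/h)=d$. Equality in the other inequality of (7.7), with monotone convergence as $b\uparrow\beta$, gives $W(\beta/h)=\beta/(2h)$. Hence $h=\beta/(2d)$, and all eigenvalues associated with (7.2) are at most $4d^2$. By continuity this also holds at $\theta=0$ and $\theta=\pi$.

Take $y_j=(-1)^j$, with $\theta=0$ if $d$ is even and $\theta=\pi$ if $d$ is odd. Its Rayleigh quotient is $4\sum1/a_j\ge4d^2$. Equality must hold, so every $a_j$ equals $1/d$ and $y$ is an eigenvector with eigenvalue $4d^2$. The eigenvalue equation reads $4d\,y_j=4d^2w_jy_j$, whence $w_j=1/d$.

Finally, for $\mu=\Gamma_1$ and $h=\beta/2$ we have $\mu^{(k)}=\Gamma_k$ and $D=2\beta/\pi-\beta^2/2$. Thus $h^2/D=\pi\beta/(8-2\pi\beta)$, and Theorem 1 gives the assertion about the risks. $\square$

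**PROOF OF THEOREM 3.** Define $\Phi(x)=x/16$ for $0\le x\le4$ and $\Phi(x)=(1-x^{-1/2})^2$ for $x\ge4$. The two pieces have the same value and slope at $4$, and the second is concave for $x>16/9$. So $\Phi$ is concave, with $\Phi(0)=0$. It dominates $(1-x^{-1/2})_+^2$, because $t(1-t)\le1/4$.

Expand each coordinate vector in the eigenvectors of $G(\theta)$. Jensen's inequality then gives the Peierls bound

$$\sum_j\Phi\{h^{-2r}/\lambda_j(\theta)\}\le\sum_l\Phi\{h^{-2r}G_{ll}(\theta)\}=\sum_l\Phi\{(h\omega_l)^{-2r}\}.$$

Averaging over $\theta$ and splitting the resulting integral at $t=2^{-1/r}$, we find

$$hv(\mu,h)\le\frac1\pi\int_0^\infty\Phi(t^{-2r})\,dt=\frac{2^{-1/r}}\pi\Big(\frac r{r+1}+\frac r{4r^2-1}\Big).$$

This is the upper bound in (3.4).

If $\mu$ is not uniform, it has a nonzero Fourier coefficient at some $l\ne0$. Then $G_{0l}(\theta)\ne0$. The principal submatrix with indices $0$ and $l$ shows that the largest eigenvalue of $G(\theta)$ exceeds $G_{00}(\theta)$. In other words, $\lambda_1(\theta)<\theta^{2r}$. At $h=1/\pi$ this gives

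$$hv(\mu,h)>\frac1{\pi^2}\int_0^\pi\{1-(\theta/\pi)^r\}^2d\theta=p_r .$$

Hence $c_r>p_r$, and Theorem 1(b) gives the last assertion. $\square$

**PROOF OF THEOREM 4.** Put $\eta=1/\log n$. Condition on the training sample, and call the candidates $g_1,\dots,g_L$, where $L=O(\log^3n)$. Let $\Delta_l=\int(g_l-m)^2d\mu$. Let $Z_l$ be the average of $\{Y-g_l(X)\}^2-\{Y-m(X)\}^2$ over the $n_2=\lceil n/\log n\rceil$ reserved observations. For large $n$ we have $|g_l-m|\le2\log n$, so

$$\mathrm EZ_l=\Delta_l,\qquad\operatorname{Var}Z_l\le4(\sigma^2+\log^2n)\Delta_l/n_2 .$$

Put $T=\sum_l(Z_l-\Delta_l)^2/\Delta_l$, omitting terms with $\Delta_l=0$, for which $Z_l=0$ almost surely. Then $\mathrm ET=O(n^{-1}\log^6n)$, and for all $l$,

$$|Z_l-\Delta_l|\le\sqrt{\Delta_lT}\le\eta\Delta_l+T/(4\eta).$$

The selected index $l_*$ minimizes $Z_l$. Therefore

$$(1-\eta)\Delta_{l_*}\le(1+\eta)\min_l\Delta_l+T/(2\eta).$$

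For large $n$, some candidate has order $r$ and bandwidth $h_n\{1+o(1)\}$. The training sample has size $n\{1-o(1)\}$. Taking expectations and using (7.1), we see that the maximal risk is at most $\{1+o(1)\}\Psi_n(c_r)+O(n^{-1}\log^7n)$. Theorem 1(c) completes the proof. $\square$

**PROOF OF COROLLARY 1.** Wallis's identity states that $(2/\pi)\int_0^{\pi/2}\sin^a\phi\,d\phi=1/\{(1+a)I_a\}$ for $a\ge0$. Together with an integration by parts, it gives

$$\chi_s(1)=\frac2\pi\int_0^1\frac{\{t(1-t^s)^2\}'}{\sqrt{1-t^2}}\,dt=-\frac2\pi\int_0^1\frac{t^2(1-t^s)^2}{(1-t^2)^{3/2}}\,dt<0 .$$

The function $\chi_s$ is a convex quadratic in $u^s$, with $\chi_s(0)=1$. It therefore has exactly one zero $\beta_s$ in $(0,1)$, decreases on $[0,\beta_s]$ and is negative on $(\beta_s,1]$.

Identity (7.6) holds with $(1-t^s)^2$ and $\chi_s$ in place of $(1-t)^2$ and $\chi$. The argument leading to (7.7) then gives

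$$h\int\{1-(h\sqrt\lambda)^s\}_+^2\,d\nu_\mu\le c(s).$$

By (3.3) and Wallis's identity, equality holds for $\mu=\Gamma_k$ and $h=\beta_s/(2k)$. Both assertions now follow from the eigenvalue inequalities of Lemma 1 with $r=1$. $\square$
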